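\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tp}{tp}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lomo}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\sub}{\subseteq}

\title{Rigid types and essentially countable isomorphism relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
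Hallb\"ack, Malicki, and Tsankov showed that isomorphism on a Borel class of locally compact metric structures is essentially countable exactly when it is potentially $\mathbf{\Sigma}^0_2$, and they characterized this situation by means of rigid types. We give a short proof of their theorem. Our invariants are sets of formulas, and neither a topology nor a metric on types is needed. Local compactness serves only to extract convergent subsequences, and the argument applies unchanged to almost locally compact structures.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Since the work of Friedman and Stanley~\cite{FS}, classification problems have been compared by means of Borel reductions. Near the bottom of the resulting hierarchy are the \emph{essentially countable} equivalence relations, those that admit a Borel reduction to a Borel equivalence relation all of whose classes are countable. Every such relation is \emph{potentially $\bSigma^0_2$}: it becomes $F_\sigma$ in the square of a suitable Polish topology that generates the given Borel structure. The converse is false in general. Hjorth and Kechris~\cite{HK} proved it for isomorphism of countable structures, where both properties mean that each structure is determined by the type of one of its finite tuples in a fixed fragment of $\Lomo$.

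Hallb\"ack, Malicki, and Tsankov~\cite{HMT} extended this result to locally compact metric structures, using the continuous infinitary logic of Ben Yaacov--Iovino~\cite{BI} and Ben Yaacov--Doucha--Nies--Tsankov~\cite{BDNT}. To state their theorem, let $\Mod(T)$ be the standard Borel space of codes for separable models of a theory $T$, and let $\cong_T$ be isomorphism on this space. A type is \emph{rigid} if all separable models of $T$ that realize it are isomorphic. The isomorphisms are not required to respect the realizations.

\begin{theorem}[{\cite[Theorems~1.2 and~6.1]{HMT}}]
  \label{th:main}
  For a countable $\Lomo$ theory $T$ whose separable models are locally compact, the following conditions are equivalent:
  \begin{enumerate}
  \item \label{i:pot} $\cong_T$ is potentially $\bSigma^0_2$;
  \item \label{i:rigid} There is a fragment $\cF$ containing the sentences of $T$ such that for each separable $M \models T$, some power $M^k$ has a non-empty open subset consisting of tuples with rigid $\cF$-type;
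  \item \label{i:ctble} $\cong_T$ is essentially countable.
  \end{enumerate}
\end{theorem}

Two of the consequences drawn in \cite{HMT} are Hjorth's theorem on isometry of pseudo-connected metric spaces \cite[Theorem~7.1]{GK} and Kechris's theorem~\cite{K92} on actions of locally compact groups.

The heart of Theorem~\ref{th:main} is the implication \ref{i:rigid}~$\Rightarrow$~\ref{i:ctble}. In \cite{HMT}, it rests on a theory of type spaces. These are shown to be Polish and are given an additional metric, for which the types realized in a model form a locally compact space. The invariants are the closures of certain chain components of this space. In order to select one of them, it is proved that the radius of compactness at a tuple and the compact balls of types depend on the model in a Borel way. The same machinery underlies Malicki's later work \cite{M24, M25} on classification by countable structures.

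In this paper, we prove the theorem without this machinery. Given a ball $B_r(\bar a)$ in $M^k$ and a formula $\theta$, we record which formulas take a negative value at some point of the ball where $\theta$ is negative. This set of formulas can be read off from the type of $\bar a$, so it is automatically a Borel function of the code. If it does not change when $r$ is replaced by $3r$, then it is also obtained from the ball of radius $2r$ around any tuple close to $\bar a$, and therefore from every code for $M$. A subsequence argument shows that this happens for some $\theta$ negative at $\bar a$ whenever $B_{3r}(\bar a)$ has compact closure. Compactness is thus needed only to know that suitable parameters exist. It never has to be recognized in a Borel way.

Several ideas are taken from earlier work. The plan of assigning countably many invariants to each model and concluding with Facts~\ref{f:Novikov} and~\ref{f:Kechris} below is that of \cite{HMT}. Our sets of formulas play the role of the compact sets of types used there, in an argument that draws on Hjorth's. The device of comparing two radii, so that the invariant does not change when the center is moved, is present in \cite[Lemma~6.3]{HMT} and in the ``good pairs'' of \cite{M24}. The implication \ref{i:pot}~$\Rightarrow$~\ref{i:rigid} is a Baire category argument, as in \cite{HMT}. We run it in the given topology instead of passing to one generated by a fragment, and we prove the form of the L\'opez-Escobar theorem that it requires. As a result, only general facts of descriptive set theory are quoted.

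Section~\ref{sec:logic} fixes the setting. In Section~\ref{sec:general}, we find rigid types without any compactness assumption, and in Section~\ref{sec:locally-compact}, we construct the invariants and finish the proof.

\section{Continuous $\Lomo$ logic and the space of models}
\label{sec:logic}

\subsection{Formulas and types}

Our conventions are those of \cite{BDNT, HMT}. The signature is countable and structures are non-empty, complete, and bounded. Finite powers of a structure carry the maximum metric, and $B_r(\bar a)$ is the open ball of radius $r$ around the tuple $\bar a$.

Formulas are real-valued and have finitely many free variables. They are generated from the atomic formulas and the constant $1$ by the finitary connectives (sums, rational multiples, $\vee = \max$, and $\wedge = \min$), the quantifiers $\inf$ and $\sup$, and countable infima $\bigwedge$ and suprema $\bigvee$. The last two operations apply only to families with a common finite set of free variables, a common modulus of continuity, and a common bound. Hence each formula defines a continuous function on each structure. A \emph{theory} is a set of conditions $\phi = c$, with $\phi$ a sentence and $c \in \R$. From now on, $T$ is a countable theory and \emph{model} means separable model of $T$.

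A \emph{fragment} is a countable set of formulas which includes the atomic ones and is closed under subformulas, substitution of terms, finitary connectives, and quantifiers. Any countable set of formulas is contained in a fragment. For a fragment $\cF$, let $\cF_k$ be the set of its formulas with free variables among $x_0, \ldots, x_{k-1}$. The \emph{$\cF$-type} of a $k$-tuple $\bar a$ is the function $\tp \bar a \colon \phi \mapsto \phi(\bar a)$ on $\cF_k$. Extending a tuple preserves the rigidity of its type, so we may and do assume throughout that $k \geq 1$.

We need one observation about types.

\begin{lemma}
  \label{l:cluster}
  Let $\cF$ be a fragment and let $\bar c$ be a $k$-tuple in some model. There are formulas $\theta_0, \theta_1, \ldots \in \cF_k$, all negative at $\bar c$, with the following property. If $M$ is any model and $\bar b_n \in M^k$ satisfy $\theta_n(\bar b_n) < 0$ for all $n$, then every cluster point of the sequence $(\bar b_n)$ has the same type as $\bar c$.
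\end{lemma}
\begin{proof}
  List the formulas of $\cF_k$ that are negative at $\bar c$ as $\chi_0, \chi_1, \ldots$ and put $\theta_n = \chi_0 \vee \cdots \vee \chi_n$. By continuity, a cluster point $\bar b$ satisfies $\chi_i(\bar b) \leq 0$ for all $i$. If $\phi \in \cF_k$ and $q > \phi(\bar c)$ is rational, then $\phi - q$ is one of the $\chi_i$, so $\phi(\bar b) \leq q$. Thus $\phi(\bar b) \leq \phi(\bar c)$, and the same holds for $-\phi$.
\end{proof}

\subsection{The space of models}

For a separable structure $M$, let $D(M)$ be the set of $y \in M^\N$ with dense range. It is a dense $G_\delta$ subset of the Polish space $M^\N$. Let $\mathrm{At}$ be the set of atomic formulas in the variables $x_0, x_1, \ldots$. The \emph{code} of $y \in D(M)$ is
\begin{equation*}
  \pi_M(y) = (\phi(y))_{\phi \in \mathrm{At}} \in \R^{\mathrm{At}}.
\end{equation*}
The map $\pi_M$ is continuous. A code $\xi$ determines the pair $(M, y)$ up to isomorphism, and we denote this pair by $(M_\xi, a^\xi)$. For $u \in \N^k$, we write $a^\xi_u = (a^\xi_{u_0}, \ldots, a^\xi_{u_{k-1}})$. These tuples are dense in $M_\xi^k$.

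The codes form a Borel subset of $\R^{\mathrm{At}}$: the conditions to be met are that $d$ is a pseudo-metric on terms, that the symbols respect their moduli and bounds, and that $\inf_i d(t, x_i) = 0$ for each term $t$. For every formula $\phi$ and every $u$, the function $\xi \mapsto \phi(a^\xi_u)$ is Borel. This follows by induction on $\phi$, since quantifiers may be restricted to the dense sequence. Consequently, the set $\Mod(T)$ of codes of models of $T$ is a standard Borel space. It also follows that recording all formulas of a fragment in the code, as is done in \cite{HMT}, gives the same Borel space. Finally, $\xi \cong_T \eta$ means that $M_\xi \cong M_\eta$.

\section{Rigid types: the general case}
\label{sec:general}

For a model $M$, a Borel set $A \sub \Mod(T)$, a tuple $\bar a \in M^k$, and $r > 0$, put
\begin{equation*}
  A^M = \pi_M^{-1}(A) \quad \text{and} \quad W_r(\bar a) = \{y \in M^\N : d(\bar a, y|_k) < r\}.
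\end{equation*}
Then $A^M$ is Borel in $M^\N$. As $k$ and $r$ vary, the sets $W_r(y|_k)$ form a neighborhood basis at $y$.

The next lemma is a form of the L\'opez-Escobar theorem of \cite[Theorem~6.3]{BDNT} (see also Coskey--Lupini~\cite{CL}). The proof is a version of Vaught's induction~\cite{V}.

\begin{lemma}
  \label{l:meager}
  For each Borel $A \sub \Mod(T)$ and each $k$, there is a formula $\delta_{A, k}(x_0, \ldots, x_{k-1})$ such that for all models $M$, all $\bar a \in M^k$, and all $r \in (0, 1]$,
  \begin{equation*}
    \delta_{A, k}(\bar a) \geq r \iff A^M \cap W_r(\bar a) \text{ is meager}.
  \end{equation*}
\end{lemma}
\begin{proof}
  A sequence of formulas $\Phi = (\phi_n)$ defines, for each model $M$, the open set
  \begin{equation*}
    O_\Phi^M = \{y \in M^\N : \phi_n(y) < 0 \text{ for some } n\}.
  \end{equation*}
  Let
  \begin{equation*}
    \delta_{\Phi, k}(\bar x) = \bigwedge_{n, m \in \N} \inf_{\bar z} \Big( 1 \wedge \big( d(\bar x, \bar z|_k) \vee (1 + m \phi_n(\bar z)) \big) \Big),
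  \end{equation*}
  where $\bar z$ is a tuple of at least $k$ new variables, long enough to be substituted in $\phi_n$. This is a formula, because the members of the family take values in $[0, 1]$ and are $1$-Lipschitz in $\bar x$. For fixed $n$ and $\bar z$, the infimum over $m$ of the expression in parentheses is $1 \wedge d(\bar x, \bar z|_k)$ if $\phi_n(\bar z) < 0$, and $1$ otherwise. So for $r \in (0, 1]$,
  \begin{equation}
    \label{eq:delta}
    \delta_{\Phi, k}(\bar a) \geq r \iff O_\Phi^M \cap W_r(\bar a) = \emptyset.
  \end{equation}

  An open subset of $M^\N$ is meager only if it is empty. It is therefore enough to find $\Phi$ such that $A^M \mathbin{\triangle} O_\Phi^M$ is meager for every model $M$. We check that the Borel sets $A$ admitting such a $\Phi$ form a $\sigma$-algebra that contains a generating family.

  For $A = \{\xi : \phi(a^\xi) < q\}$, with $\phi$ atomic and $q \in \Q$, the single formula $\phi - q$ will do. For a countable union, merge the sequences. Finally, suppose that $\Phi$ works for $A$. Then $(\Mod(T) \setminus A)^M$ differs by a meager set from the closed set $M^\N \setminus O_\Phi^M$, and hence from its interior. By \eqref{eq:delta}, this interior consists of the $y$ such that $\delta_{\Phi, k}(y|_k) > 0$ for some $k$. Thus the sequence $(-\delta_{\Phi, k})_k$ works for the complement of $A$.
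\end{proof}

\begin{prop}
  \label{p:rigid}
  Let $\tau$ be a Polish topology generating the Borel structure of $\Mod(T)$, in which every isomorphism class is $F_\sigma$. Then condition \ref{i:rigid} of Theorem~\ref{th:main} holds.
\end{prop}
\begin{proof}
  Let $(A_n)$ be a countable basis for $\tau$, and let $\cF$ be a fragment containing the sentences of $T$ and all the formulas $\delta_{A_n, k}$. Fix a model $M$. Its isomorphism class is a countable union of $\tau$-closed sets $C$, and the corresponding sets $C^M$ cover $D(M)$. By the Baire category theorem, one of these sets $C^M$ is non-meager. Being Borel, it is comeager in some $W_{2r}(\bar a_0)$, with $\bar a_0 \in M^k$ and $r \leq 1$. We show that every $\bar a \in B_r(\bar a_0)$ has rigid type.

  Let $N$ be a model and let $\bar b \in N^k$ have the same type as $\bar a$. Write $\Mod(T) \setminus C = \bigcup_{n \in J} A_n$. For $n \in J$, the set $A_n^M$ is meager in $W_r(\bar a) \sub W_{2r}(\bar a_0)$. Hence $\delta_{A_n, k}(\bar b) = \delta_{A_n, k}(\bar a) \geq r$, that is, $A_n^N$ is meager in $W_r(\bar b)$. So some $y \in D(N)$ lies outside $\bigcup_{n \in J} A_n^N$. Then $\pi_N(y) \in C$, which gives $N \cong M$.
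\end{proof}

\section{Essential countability: locally compact structures}
\label{sec:locally-compact}

We use two general results of descriptive set theory, both of which also enter the proof in \cite{HMT}. Below, $X$ and $Y$ are standard Borel spaces.

\begin{fact}[Novikov; see {\cite[Theorem~28.5]{K95}}]
  \label{f:Novikov}
  If countably many $\bPi^1_1$ sets $P_i$ cover $X$, then $X$ can be partitioned into Borel sets $Q_i \sub P_i$.
\end{fact}

\begin{fact}[Kechris; see {\cite[Lemma~7.6.1]{Kan}}]
  \label{f:Kechris}
  Let $E$ be a Borel equivalence relation on $X$ and let $f \colon X \to Y$ be Borel. If $f$ takes countably many values on each $E$-class and $f(x) = f(y)$ implies $x \mathrel{E} y$, then $E$ is essentially countable.
\end{fact}

Together they give the following criterion, in which $E$ is not assumed to be Borel.

\begin{lemma}
  \label{l:criterion}
  Let $E$ be an equivalence relation on $X$. For $i$ in a countable set $I$, let $X_i \sub X$ and $f_i \colon X \to Y$ be Borel, and put $V(y) = \{f_i(y) : i \in I\}$. Suppose that:
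  \begin{enumerate}[label=(\alph*)]
  \item \label{i:a} if $x \in X_i$ and $x \mathrel{E} y$, then $f_i(x) \in V(y)$;
  \item \label{i:b} for each $x$, there is $i$ such that $x \in X_i$ and for all $y$, $f_i(x) \in V(y)$ implies $x \mathrel{E} y$.
  \end{enumerate}
  Then $E$ is Borel and essentially countable.
\end{lemma}
\begin{proof}
  By \ref{i:a} and \ref{i:b},
  \begin{equation*}
    x \mathrel{E} y \iff \forall i \ \big( x \in X_i \Rightarrow f_i(x) \in V(y) \big),
  \end{equation*}
  so $E$ is Borel. Therefore the sets
  \begin{equation*}
    P_i = \{x \in X_i : \forall y \ (f_i(x) \in V(y) \Rightarrow x \mathrel{E} y)\}
  \end{equation*}
  are $\bPi^1_1$, and they cover $X$ by \ref{i:b}. Take $Q_i$ as in Fact~\ref{f:Novikov} and let $f$ agree with $f_i$ on $Q_i$. If $f(x) = f(y)$, then $x \mathrel{E} y$ by the definition of $P_i$. By \ref{i:a}, $f$ maps the class of $y$ into the countable set $V(y)$. Now Fact~\ref{f:Kechris} applies.
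\end{proof}

We turn to the invariants. Fix a fragment $\cF$. For a $k$-tuple $\bar a$ in a model, a rational $r > 0$, and $\theta \in \cF_k$, define
\begin{equation*}
  S(\bar a, r, \theta) = \{\phi \in \cF_k : (\theta \vee \phi)(\bar b) < 0 \text{ for some } \bar b \in B_r(\bar a)\}.
\end{equation*}
For fixed $\theta$, a larger ball gives a larger set. Moreover,
\begin{equation}
  \label{eq:S}
  \phi \in S(\bar a, r, \theta) \iff \inf_{\bar z} \big( \theta(\bar z) \vee \phi(\bar z) \vee (d(\bar a, \bar z) - r) \big) < 0.
\end{equation}
The infimum on the right is the value at $\bar a$ of a formula in $\cF_k$. So $S(\bar a, r, \theta)$ depends on $\bar a$ only through its type.

\begin{lemma}
  \label{l:stable}
  If $B_{3r}(\bar a)$ has compact closure, then there is $\theta \in \cF_k$ such that $\theta(\bar a) < 0$ and $S(\bar a, r, \theta) = S(\bar a, 3r, \theta)$.
\end{lemma}
\begin{proof}
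  Let $(\theta_n)$ be given by Lemma~\ref{l:cluster} for $\bar a$, and suppose that no $\theta_n$ works. Then there are $\phi_n \in \cF_k \setminus S(\bar a, r, \theta_n)$ and $\bar b_n \in B_{3r}(\bar a)$ with $(\theta_n \vee \phi_n)(\bar b_n) < 0$. The sequence $(\bar b_n)$ has a cluster point $\bar b$, and $\tp \bar b = \tp \bar a$. For any $n$ with $\bar b_n \in B_r(\bar b)$, we get
  \begin{equation*}
    \phi_n \in S(\bar b, r, \theta_n) = S(\bar a, r, \theta_n),
  \end{equation*}
  a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  \ref{i:pot} $\Rightarrow$ \ref{i:rigid}. The sections of an $F_\sigma$ set are $F_\sigma$, so Proposition~\ref{p:rigid} applies.

  \smallskip
  \ref{i:rigid} $\Rightarrow$ \ref{i:ctble}. Let $\cF$ be as in \ref{i:rigid}. We apply Lemma~\ref{l:criterion} with $X = \Mod(T)$ and with $Y$ the disjoint union of the spaces $2^{\cF_k}$. Let $I$ be the set of triples $i = (u, r, \theta)$, where $r$ is a positive rational and, for some $k$, $u \in \N^k$ and $\theta \in \cF_k$. Put
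  \begin{equation*}
    f_i(\xi) = S(a^\xi_u, r, \theta) \in 2^{\cF_k}, \qquad
    X_i = \{\xi : S(a^\xi_u, r, \theta) = S(a^\xi_u, 3r, \theta)\}.
  \end{equation*}
  These maps and sets are Borel by \eqref{eq:S}.

  To verify \ref{i:a}, let $\xi \in X_i$ and $\eta \cong_T \xi$. Identify $M_\eta$ with $M_\xi$ by an isomorphism and pick $v \in \N^k$ with $d(a^\xi_u, a^\eta_v) < r$. Then $B_r(a^\xi_u) \sub B_{2r}(a^\eta_v) \sub B_{3r}(a^\xi_u)$, whence
  \begin{equation*}
    S(a^\xi_u, r, \theta) \sub S(a^\eta_v, 2r, \theta) \sub S(a^\xi_u, 3r, \theta).
  \end{equation*}
  The outer terms are equal, so $f_i(\xi) = f_{(v, 2r, \theta)}(\eta)$.

  To verify \ref{i:b}, fix $\xi$. By \ref{i:rigid} and local compactness, there are $k$, $u \in \N^k$, and a rational $r > 0$ such that the closure $K$ of $B_{3r}(a^\xi_u)$ is compact and all tuples in $K$ have rigid type. Take $\theta$ from Lemma~\ref{l:stable} and let $i = (u, r, \theta)$. Then $\xi \in X_i$ and $\theta \in f_i(\xi)$. Suppose that $f_i(\xi) \in V(\eta)$, say
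  \begin{equation*}
    S(a^\xi_u, r, \theta) = S(a^\eta_v, s, \theta') \quad \text{with } v \in \N^k.
  \end{equation*}
  As this set is non-empty, there is $\bar c \in B_s(a^\eta_v)$ with $\theta'(\bar c) < 0$. Every formula of $\cF_k$ that is negative at $\bar c$ belongs to the right-hand side. It thus belongs to the left-hand side, and so is negative at some point of $K$. By Lemma~\ref{l:cluster} and the compactness of $K$, some tuple in $K$ has the same type as $\bar c$. This type is rigid, so $M_\eta \cong M_\xi$.

  \smallskip
  \ref{i:ctble} $\Rightarrow$ \ref{i:pot}. Let $f$ be a Borel reduction of $\cong_T$ to a countable Borel equivalence relation on a Polish space $Y$. By the Lusin--Novikov theorem \cite[Theorem~18.10]{K95}, that relation is the union of the graphs of Borel maps $g_n \colon Y \to Y$, $n \in \N$. By \cite[Theorem~13.11]{K95}, there is a Polish topology on $\Mod(T)$, with the same Borel sets, in which $f$ and all the $g_n \circ f$ are continuous. Then $\cong_T$ is the union of the closed sets $\{(\xi, \eta) : g_n(f(\xi)) = f(\eta)\}$.
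\end{proof}

We end with a comment on the compactness hypothesis.

\begin{remark}
  Local compactness was used only to find one ball with compact closure inside the open set provided by \ref{i:rigid}. For this, it suffices that in each model the points with a compact neighborhood be dense, as this property passes to finite powers. Thus Theorem~\ref{th:main} holds, with the same proof, for the \emph{almost locally compact} structures studied by Malicki~\cite{M25}.
\end{remark}

\end{document}
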